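\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\VC}{\mathcal{VC}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cro}{cr}

\begin{document}

\title{Almost classical tangles and the structure of the virtual knot concordance group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long virtual knots form a group $\VC$ under concordance. It contains the classical concordance group $\C$ and is known to be non-abelian. We prove that $\VC$ is the direct product of $\C$ with a free product of three groups. One free factor comes from knotoids in the sphere. Another comes from almost classical tangles and is a graph product of cyclic groups. The third is a free product of infinitely many cyclic groups. It follows that $\C$ is a direct factor of $\VC$, that $\C$ is the whole center, and that every countable group is a quotient of $\VC$.

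The proof uses numberings that resemble the Alexander numberings of tangles of Chrisman and Poudel. Our labels are cosets in the fundamental group of a slicing $3$-manifold. These numberings control cancellation in a product of long knots and give an action of $\VC$ on a simply connected square complex.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Kauffman's virtual knots \cite{kauffman} are knots in thickened surfaces, taken up to stabilization. Concordance was extended to them by Carter-Kamada-Saito \cite{CKS} and Turaev \cite{turaev_cob}. To obtain a group, one works with long virtual knots, that is, with 1-1 virtual tangles. Their concordance classes form the \emph{virtual knot concordance group} $\VC$. Turaev asked whether this group is abelian \cite{turaev_cob}. Boden and Nagel proved that the classical concordance group $\C$ embeds in $\VC$, and left the structure of $\VC$ as an open problem \cite{BN}.

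Index polynomials give homomorphisms from $\VC$ onto abelian groups of infinite rank (Turaev \cite{turaev_strings}, Boden-Chrisman-Gaudreau \cite{BCG}). Chrisman answered Turaev's question in the negative, using Milnor invariants of the Bar-Natan Zh-construction \cite{chrisman}. To our knowledge, it has remained unknown whether $\VC$ is solvable, what its center is, and whether $\C$ is a direct factor. The aim of this paper is to decompose $\VC$ in a way that settles all three questions.

\subsection{Numberings $\&$ loops at $\infty$}
We use the definition of almost classical (AC) tangles given by Chrisman and Poudel \cite{CP}. They number the short arcs of a tangle by integers and record the labels at the ends as a \emph{potential}. The potential is changed by \emph{loops at $\infty$}, which are small circles around the ends. When a conservative Alexander numbering exists, the whole effect of the Zh-construction on their $U_q(\mathfrak{gl}(m|n))$ functors can be pushed into these loops, where it is a conjugation.

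Our numberings resemble theirs, but have non-abelian labels. The quantum functors themselves will not be needed. If a product of tangles is slice, the slice disk lies in $W\times I$ for some $3$-manifold $W$. Each subgroup $H$ of $G=\pi_1(W)$ then numbers the short arcs by cosets of $H$, and the potential at the start of a factor conjugates the subgroup which that factor generates. Crossings that violate the numbering can be made virtual without destroying sliceness. Our loops at $\infty$, named after theirs, give elements of $G$. For the tangles that matter most, passing from one end to the other changes the loop by a rule $n\mapsto\alpha^{-1}n\beta$. This rule is what prevents long knots from commuting.

\subsection{The structure theorem}
Two subgroups of $\VC$ appear in the statement. Let $\A$ be the set of classes represented by AC tangles. Let $\Theta$ be the set of classes represented by Turaev's knotoids in $S^2$ \cite{turaev_knotoids}. Both contain $\C$. Recall that a \emph{graph product} is obtained from a free product of groups, indexed by the vertices of a graph, by making adjacent factors commute.

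\begin{thm}\label{thm_A}
There are subgroups $\Theta_0$, $\A_0$, $\Phi$ of $\VC$ such that
\[
\VC=\C\times(\Theta_0*\A_0*\Phi),\qquad \Theta=\C\times\Theta_0,\qquad \A=\C\times\A_0 .
\]
The group $\A_0$ is a graph product, over a bipartite graph, of copies of $\Z$ and $\Z/2$. The group $\Phi$ is a free product of infinitely many copies of $\Z$ and at most countably many copies of $\Z/2$.
\end{thm}

\begin{cor}\label{cor_B}
The following statements hold.
\begin{enumerate}
\item The group $\C$ is a direct factor of $\VC$ and is equal to its center.
\item The group $\VC$ retracts onto a free group of infinite rank. In particular it is not solvable, and every countable group is a quotient of it.
\item A class of finite order is either conjugate into $\Theta$ or is the product of a classical class and a class of order at most $2$.
\end{enumerate}
\end{cor}

Theorem \ref{thm_A} does not compute $\Theta_0$, the edges of the graph, or the number of factors $\Z/2$. See Section \ref{sec_questions}.

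\subsection{Related methods}
Lifting a slice disk to a covering space is the method of Boden-Nagel \cite{BN}. Deleting crossings by means of a covering goes back to Turaev \cite{turaev_strings} and to Manturov's parity projection \cite{manturov}. Lemma \ref{lemma_min_genus} is a concordance analogue of a theorem of Boden-Rushworth \cite{BR}. Intersection forms on the boundary of a $3$-manifold were used as slice obstructions by Carter \cite{carter} and Turaev \cite{turaev_strings}, and Lemma \ref{lemma_free} uses the characteristic compression body of Bonahon \cite{bonahon}. Reading off a decomposition of a group from a length function is an idea of Lyndon \cite{lyndon}.

\subsection{Organization}
Section \ref{sec_prelim} reviews concordance and AC tangles and introduces the loops at $\infty$. Numberings by cosets are studied in Section \ref{sec_numberings}. Section \ref{sec_complex} constructs the square complex and determines its edges and rectangles. Theorem \ref{thm_A} and Corollary \ref{cor_B} are proved in Section \ref{sec_proof}. An example and some questions appear in Section \ref{sec_examples}. We work in the smooth category.

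\section{Diagrammatic Preliminaries}\label{sec_prelim}

\subsection{Long virtual knots $\&$ concordance}
A \emph{diagram} is a long virtual knot diagram, taken up to detour moves. A \emph{crossing} always means a classical crossing, and $\cro(D)$ is the number of crossings of $D$. We write $DE$ for the concatenation, $\widehat D$ for the closure, and $[D]\in\VC$ for the concordance class. The \emph{mirror} $\overline D$ is obtained by reflecting $D$ in a line perpendicular to its axis and reversing the orientation. We call $D$ \emph{slice} if $[D]=1$. The following facts will be used.

\begin{theorem}[\cite{BN,CKS,turaev_cob}]\label{thm_known}
Let $D,E$ be diagrams.
\begin{enumerate}
\item $[DE]=[D][E]$ and $[\overline D]=[D]^{-1}$. The classical diagrams represent a central subgroup isomorphic to $\C$.
\item $D$ is slice if and only if $\widehat D$ is a slice virtual knot.
\item Let $\widehat D$ be drawn without virtual crossings on a closed connected oriented surface $\Sigma$. Then $\widehat D$ is slice if and only if the corresponding knot in $\Sigma\times I$ bounds a properly embedded disk in $W\times I$, for some compact oriented $3$-manifold $W$ with $\partial W=\Sigma$.
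\end{enumerate}
\end{theorem}

To prove sliceness by (3), it suffices to find such a disk for any oriented $W$, compact or not, with $\widehat D$ drawn on $\partial W$. Indeed, one may pass to a compact submanifold containing the projection of the disk and fill its other boundary components with handlebodies.

\subsection{Almost classical tangles}
The strand of $D$ passes through each crossing $c$ twice. Let $\lambda_c$ be the loop that runs from the initial end to the second passage, and then returns along the strand from the first passage.

Give the first short arc an integer label, and propagate it along the strand by the Alexander numbering rule. The last label equals the first. The four labels at $c$ satisfy the rule exactly when an integer $\ind(c)$, the \emph{index}, vanishes. If $\widehat D$ is drawn as a curve $\gamma$ on any oriented surface, then $\ind(c)$ is the intersection number $\lambda_c\cdot\gamma$, up to sign. Thus $D$ is an \emph{AC diagram} in the sense of \cite{CP} if and only if all its indices vanish. The index of a crossing of $D$ is unchanged in a product $EDE'$. Products and mirrors of AC diagrams are AC, so $\A$ is a subgroup.

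\subsection{Surfaces $\&$ loops at $\infty$}
Let $N(D)$ be the oriented ribbon surface of $D$. It has a disk for each crossing and a band for each short arc, including the two end arcs. Let $g(D)$ be its genus. Then $g(DE)=g(D)+g(E)$ and $g(\overline D)=g(D)$. The diagrams of genus zero are the knotoid diagrams in $S^2$. For $x\in\VC$, define
\[
\ell(x)=\min\{g(D):[D]=x\}.
\]
Then $\ell(xy)\le\ell(x)+\ell(y)$ and $\ell(x^{-1})=\ell(x)$. Hence $\Theta=\ell^{-1}(0)$ is a subgroup, and $\ell$ is constant on each double coset $\Theta x\Theta$.

Cap every boundary circle of $N(D)$ with a disk, called a \emph{face}. From the resulting closed surface remove two small open disks, each lying in a face and abutting one end of $D$. This gives a surface $F(D)$ of genus $g(D)$ in which $D$ runs from one boundary circle to the other. The two boundary circles are the \emph{loops at $\infty$}. Orient them to cross $D$ from right to left.

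Base $\pi_1F(D)$ at the initial end. It is free of rank $2g(D)+1$. Let $\nu^-$ be the initial loop at $\infty$, and let $\nu^+$ be the terminal one, joined to the base point along $D$. The loops $\lambda_c$ generate $\pi_1N(D)$. Let $K(D)\le\pi_1F(D)$ be the subgroup they generate. We say that $D$ is \emph{one-faced} if its ends abut the same face, and \emph{two-faced} otherwise.

\begin{lemma}\label{lemma_surface}
Let $D$ be a diagram.
\begin{enumerate}
\item If $g(D)=0$, then $\nu^-=\nu^+$ generates $\pi_1F(D)$. If $g(D)>0$, then $\gen{\nu^-}\cap\gen{\nu^+}=1$.
\item If $D$ is two-faced, then $K(D)=\pi_1F(D)$.
\item If $D$ is one-faced, then $\pi_1F(D)=K(D)*\gen{\nu^-}=K(D)*\gen{\nu^+}$, and
\begin{equation}\label{eqn_transport}
\nu^+=\alpha^{-1}\nu^-\beta
\end{equation}
for unique elements $\alpha=\alpha(D)$ and $\beta=\beta(D)$ of $K(D)$. If $g(D)>0$, then $\alpha\ne\beta$. If $\alpha=1$ or $\beta=1$, then $D$ is AC.
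\end{enumerate}
In every case, $\pi_1F(D)$ is generated by $K(D)$ together with either loop at $\infty$.
\end{lemma}

\begin{proof}
If $g(D)=0$, then $F(D)$ is an annulus. Otherwise, distinct boundary circles have no freely homotopic non-zero powers. This proves (1). In case (2), $F(D)$ is $N(D)$ with all faces but two capped.

In case (3), let $N^\circ$ be $N(D)$ with all faces capped except the one at the ends. Two arcs of $\partial N^\circ$ run from the initial end to the terminal end, say $u$ on the left of $D$ and $d$ on the right. The surface $F(D)$ is $N^\circ$ with a strip joining $u$ to $d$. This gives the free products, with $K(D)=\pi_1N^\circ$. The boundary of the strip gives (\ref{eqn_transport}), with $\alpha=uD^{-1}$ and $\beta=dD^{-1}$. The element $\alpha\beta^{-1}$ is the boundary of $N^\circ$, which is non-trivial if $g(D)>0$. If $\alpha=1$ or $\beta=1$, then the closure of $D$ through the last face is null-homotopic, so all indices vanish.
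\end{proof}

Let $D^0$ be obtained from $D$ by making virtual every crossing with $\lambda_c\ne1$ in $\pi_1F(D)$. This is the lift of $D$ to the universal cover of $F(D)$, so it is a classical diagram. The operation commutes with taking mirrors.

\begin{lemma}\label{lemma_AC_planar}
If $D$ is AC and $g(D)=0$, then $D=D^0$. In particular, $D$ is classical.
\end{lemma}

\begin{proof}
Close the annulus $F(D)$ to a torus. Then $\ind(c)$ is, up to sign, the class of $\lambda_c$ in $\pi_1F(D)\cong\Z$.
\end{proof}

\section{Numberings by Cosets}\label{sec_numberings}

This section develops the non-abelian numberings. Section \ref{sec_proj} defines them and the associated projections. Section \ref{sec_genus} bounds the genus of a projection, and Section \ref{sec_free} gives a criterion for the labels to lie in a free group.

\subsection{Slicings $\&$ projections}\label{sec_proj}
Let $B_1,\dots,B_m$ be diagrams, called \emph{blocks}, whose product is slice. A \emph{slicing} consists of a surface $\Sigma$ on which the closure $\gamma$ of the product is drawn, a manifold $W$, and a disk, as in Theorem \ref{thm_known}(3). It is also a slicing for any coarser grouping of the blocks.

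Let $G=\pi_1(W)$, based at the start of $B_1$. A loop based at the start of $B_i$ defines an element of $G$ by conjugation with the path $B_1\cdots B_{i-1}$. This path plays the role of the potential. Let $K_i\le G$ be generated by the loops $\lambda_c$ of the crossings of $B_i$. Since $\gamma$ is null-homotopic in $W$, these definitions are compatible with cyclic permutation of the blocks.

The slicing is \emph{standard} if $\Sigma$ is obtained by gluing $F(B_1),\dots,F(B_m)$ cyclically along their loops at $\infty$. Standard slicings exist by Theorem \ref{thm_known}. For these, $\Sigma$ has genus $1+\sum_i g(B_i)$, and there are homomorphisms
\[
j_i:\pi_1F(B_i)\to G,\qquad j_i(K(B_i))=K_i,\qquad j_i(\nu^+)=j_{i+1}(\nu^-),
\]
with indices taken modulo $m$. Let $G_0$ be the image of $\pi_1\Sigma$ in $G$. It is generated by the images of the $j_i$, because $\gamma$ is trivial in $G$.

For $H\le G$, let $W_H$ be the corresponding cover. The curve $\gamma$ lifts from the base point to a closed curve $\widetilde\gamma$ on $\partial W_H$. The sheets that it visits number the short arcs by cosets of $H$. The two strands at $c$ lie in the same sheet exactly when $\lambda_c\in H$.

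\begin{definition}[Projection]
The diagram $B_i^H$ is obtained from $B_i$ by making virtual every crossing $c$ with $\lambda_c\notin H$.
\end{definition}

For example, intersection with the projected slice disk gives a homomorphism $G\to\Z$. If $H$ is its kernel, then $B_i^H$ retains exactly the crossings that obey the Alexander numbering rule. In general, $B_i^H=B_i$ if and only if $K_i\le H$. Also $B_i^{K_i\cap K_j}=B_i^{K_j}$.

\begin{lemma}\label{lemma_projection}
For every $H\le G$, the product $B_1^H\cdots B_m^H$ is slice. If the slicing is standard, then also:
\begin{enumerate}
\item $g(B_i)=0$ implies $g(B_i^H)=0$;
\item if $j_i$ is injective and $K_i\cap H=1$, then $B_i^H=B_i^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The slice disk lifts to an embedded disk in $W_H\times I$. Its boundary has the diagram $\widetilde\gamma$, which is the closure of $B_1^H\cdots B_m^H$. In case (1), $B_i^H$ is drawn on a cover of an annulus. Statement (2) holds by definition.
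\end{proof}

\subsection{The genus of a projection}\label{sec_genus}
For any oriented $3$-manifold $Y$, the intersection form on $\partial Y$ vanishes on the kernel of $H_1(\partial Y;\mathbb Q)\to H_1(Y;\mathbb Q)$. We apply this to $Y=W_H$.

\begin{lemma}\label{lemma_genus}
In any slicing, the following hold.
\begin{enumerate}
\item $\sum_{k\ne i}g(B_k^{K_i})\le g(B_i)$.
\item If $i,j,k$ are distinct, then $g(B_k^{K_i\cap K_j})=0$.
\item If $B_i$ is AC, then every $B_k^{K_i}$ is AC.
\end{enumerate}
\end{lemma}

\begin{proof}
After trimming their ends, the surfaces $N(B_k)$ are disjoint in $\Sigma$. For $H\le G$, let $\widetilde N_k\subset\partial W_H$ be the component of the preimage of $N(B_k)$ that contains the lift of $B_k$. These surfaces are disjoint, and $N(B_k^H)\subset\widetilde N_k$. The image of $\pi_1\widetilde N_k$ in $\pi_1W_H=H$ is $H\cap K_k$. Hence $H_1(\widetilde N_i)\to H_1(W_H)$ is onto whenever $H\le K_i$. All coefficients are rational.

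For (1), take $H=K_i$, so that $\widetilde N_i\cong N(B_i)$. Let $S$ be the union of the $N(B_k^H)$ with $k\ne i$. Choose a linear map $\phi:H_1(S)\to H_1(\widetilde N_i)$ such that each $x-\phi x$ vanishes in $H_1(W_H)$. Then
\[
0=(x-\phi x)\cdot(y-\phi y)=x\cdot y+\phi x\cdot\phi y .
\]
So the intersection form of $S$ has rank at most that of $N(B_i)$. The rank is twice the genus, and (1) follows.

For (2), take $H=K_i\cap K_j$ and $x,y\in H_1(N(B_k^H))$. Choose $x'\in H_1(\widetilde N_i)$ and $y'\in H_1(\widetilde N_j)$ with the same images in $H_1(W_H)$ as $x$ and $y$. The three surfaces are disjoint, so $0=(x-x')\cdot(y-y')=x\cdot y$.

For (3), take $H=K_i$ and a crossing $c$ of $B_k^H$. The lift of $\lambda_c$ is homologous in $W_H$ to some $y\in H_1(\widetilde N_i)$. As $\widetilde\gamma$ bounds in $W_H$, we have $\lambda_c\cdot\widetilde\gamma=y\cdot\widetilde\gamma$. This vanishes, since $y$ is a combination of loops at crossings of $B_i^H=B_i$.
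\end{proof}

For $i\ne j$, set $p_{ij}=[B_i^{K_j}]$ and $e_{ij}=\ell(p_{ij})$. The number $e_{ij}$ measures how much of $B_i$ cancels against $B_j$.

\begin{theorem}\label{thm_cancel}
In any slicing, $p_{ij}\in\Theta p_{ji}^{-1}\Theta$. Hence $e_{ij}=e_{ji}$. Furthermore,
\[
\ell([B_j])\le\sum_{i\ne j}e_{ij}\le g(B_j).
\]
\end{theorem}

\begin{proof}
Project by $K_i\cap K_j$. Blocks $i$ and $j$ give $p_{ij}$ and $p_{ji}$, and the others have genus zero by Lemma \ref{lemma_genus}(2). This proves the first claim. Projecting by $K_j$ expresses $[B_j]^{-1}$ as a product of the $p_{ij}$, which gives the first inequality. The second is Lemma \ref{lemma_genus}(1).
\end{proof}

\subsection{Free groups of labels}\label{sec_free}

\begin{lemma}\label{lemma_free}
Let $h$ be the genus of $\Sigma$. Every surjection from a free group of rank $h$ onto $G_0$ is an isomorphism.
\end{lemma}

\begin{proof}
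Compress $\Sigma$ into $W$ as far as possible. This gives a submanifold $V\subset W$, obtained by attaching $2$-handles to a collar of $\Sigma$, whose inner boundary consists of spheres and incompressible surfaces. By the loop theorem and van Kampen's theorem, $\pi_1V\cong G_0$. Let $h_1,\dots,h_r>0$ be the genera of the incompressible surfaces. Then $G_0$ is the free product of their fundamental groups and a free group of rank $h-\sum h_k$. Its first Betti number is $h+\sum h_k$. If $G_0$ is generated by $h$ elements, then $r=0$ and $G_0$ is free of rank $h$. Free groups of finite rank are Hopfian.
\end{proof}

\begin{corollary}\label{cor_theta}
The formula $\rho([E])=[E^0]$, for $g(E)=0$, defines a retraction $\rho:\Theta\to\C$. Thus $\Theta=\C\times\Theta_0$, where $\Theta_0=\ker\rho$.
\end{corollary}

\begin{proof}
Take a standard slicing of a slice product $E_1\cdots E_m$ of genus zero diagrams. Then $\Sigma$ is a torus and each $j_i$ maps onto $G_0$. By Lemma \ref{lemma_free}, each $j_i$ is injective. Projecting by the trivial subgroup shows that $E_1^0\cdots E_m^0$ is slice. Hence $\rho$ is a well-defined homomorphism. It is the identity on $\C$ by Lemma \ref{lemma_AC_planar}.
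\end{proof}

\section{A Square Complex for $\VC$}\label{sec_complex}

Give the coset space $X=\VC/\Theta$ the invariant metric $d(x\Theta,y\Theta)=\ell(x^{-1}y)$. Section \ref{sec_median} makes $X$ the vertex set of a simply connected square complex. Sections \ref{sec_edges} and \ref{sec_rect} describe the edges and the $2$-cells.

\subsection{Medians}\label{sec_median}
A point $z$ is \emph{between} $u$ and $v$ if $d(u,z)+d(z,v)=d(u,v)$. A \emph{median} of three points is a point lying between each two of them.

\begin{theorem}\label{thm_median}
Any three points of $X$ have a median. Moreover, in a slicing of three blocks with $x_i=[B_i]$ and $g(B_i)=\ell(x_i)$, we have
\begin{equation}\label{eqn_gromov}
2e_{12}=\ell(x_1)+\ell(x_2)-\ell(x_3).
\end{equation}
\end{theorem}

\begin{proof}
Theorem \ref{thm_cancel} gives $\ell(x_j)=e_{ij}+e_{kj}$ whenever $\{i,j,k\}=\{1,2,3\}$. This implies (\ref{eqn_gromov}).

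After a translation, the three points are $v_0=\Theta$, $v_1=x_1\Theta$ and $v_2=x_1x_2\Theta$. Put $x_3=(x_1x_2)^{-1}$ and choose blocks as in the statement. Projecting by $K_1$, $K_2$ and $K_1\cap K_2$ gives
\[
x_1p_{21}p_{31}=1,\qquad p_{12}x_2p_{32}=1,\qquad p_{12}p_{21}\in\Theta .
\]
Let $z=x_1p_{21}\Theta$. Then $d(v_1,z)=e_{12}$ and $d(v_0,z)=\ell(p_{31}^{-1})=e_{13}$. Also $d(v_2,z)=\ell(x_2^{-1}p_{21})=\ell(p_{32}p_{12}p_{21})=e_{23}$. Hence $z$ is a median.
\end{proof}

Two distinct points span an \emph{edge} if no third point lies between them. An edge path is \emph{geodesic} if the lengths of its edges add up to the distance between its ends. Since $d$ takes integer values, any two points are joined by a geodesic edge path. A \emph{rectangle} is a closed edge path $v_0,v_1,v_2,v_3$ in which each $v_i$ is between $v_{i-1}$ and $v_{i+1}$, with indices modulo $4$.

\begin{lemma}\label{lemma_sc}
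Attaching a $2$-cell along each rectangle gives a simply connected complex.
\end{lemma}

\begin{proof}
We first show, by induction on $d(u,v)$, that any two geodesic edge paths from $u$ to $v$ are homotopic. Let their first edges end at $a$ and $b$. By induction we may assume $a\ne b$. A median of $u,a,b$ lies in both $\{u,a\}$ and $\{u,b\}$, so $u$ is between $a$ and $b$.

Let $z$ be a median of $a,b,v$. Then $a$ and $b$ are between $u$ and $z$, and $z$ is between $a$ and $b$. Put $p=d(u,a)$ and $q=d(u,b)$. It follows that $d(a,z)=q$ and $d(b,z)=p$. Suppose that $y$ is between $a$ and $z$, with $s=d(a,y)$ and $0<s<q$. Then $d(u,y)=p+s$ and $d(b,y)=p+q-s$. A median of $u,b,y$ is then between $u$ and $b$ at distance $s$ from $u$, which is impossible. So $a,z$ span an edge, and likewise so do $b,z$. Thus $u,a,z,b$ is a rectangle. By induction, the two paths are homotopic to paths through $z$ that differ only across this rectangle.

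Now follow a geodesic edge path from $u$ to $v$ by an edge from $v$ to $w$. A median of $u,v,w$ is $v$ or $w$. In the first case the longer path is geodesic. In the second case, the original path is homotopic to a geodesic whose last edge goes from $w$ to $v$, and that edge cancels. Hence every edge path is homotopic to a geodesic one. In particular, every closed edge path is null-homotopic.
\end{proof}

\subsection{Minimal diagrams $\&$ edges}\label{sec_edges}
A diagram $P$ is \emph{minimal} if it has the fewest crossings among all diagrams whose class lies in $\Theta[P]\Theta$. The mirror of a minimal diagram is minimal.

\begin{lemma}\label{lemma_min_genus}
If $P$ is minimal, then $g(P)=\ell([P])$.
\end{lemma}

\begin{proof}
Choose $Q$ with $[Q]=[P]$ and $g(Q)=\ell([P])$, and take a slicing of $P\overline Q$. Then $[P^{K_2}]=[P]$, so $P^{K_2}=P$ by minimality. Lemma \ref{lemma_genus}(1) gives $g(P)\le g(Q)$.
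\end{proof}

\begin{lemma}\label{lemma_match}
Consider a slicing of $PRP'R'$, where $P$ and $P'$ are minimal and generate the subgroups $K$ and $K'$ of $G$. Suppose that $[R^H]$ and $[R'^H]$ lie in $\Theta$, both for $H=K$ and for $H=K'$. Then $K=K'$ and $g(P)=g(P')$.
\end{lemma}

\begin{proof}
Projecting by $K$ gives $[P'^K]\in\Theta[P]^{-1}\Theta$. Hence $\cro(P)\le\cro(P'^K)\le\cro(P')$. By symmetry, equality holds. Thus $P'^K=P'$, which means that $K'\le K$. By symmetry again, $K=K'$. Finally, $[P']\in\Theta[P]^{-1}\Theta$, so the genera agree by Lemma \ref{lemma_min_genus}.
\end{proof}

\begin{lemma}\label{lemma_bigon}
Let $P,P'$ be minimal and let $E,E'$ have genus zero. In a standard slicing of $PEP'E'$, every $j_i$ is injective.
\end{lemma}

\begin{proof}
Lemmas \ref{lemma_projection}(1) and \ref{lemma_match} give $K_1=K_3$ and $g(P)=g(P')$. The images of $j_2$ and $j_4$ are generated by $j_1(\nu^+)$ and $j_1(\nu^-)$. The image of $j_3$ is generated by $K_3$ and $j_1(\nu^+)$. Hence $j_1$ maps onto $G_0$. Its domain is free of rank $2g(P)+1$, which is the genus of $\Sigma$. So $j_1$ is injective by Lemma \ref{lemma_free}, and then so are $j_2$ and $j_4$. The same argument applies to $j_3$.
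\end{proof}

\begin{theorem}\label{thm_edge}
Let $P$ be a minimal diagram with $g(P)>0$.
\begin{enumerate}
\item If $\theta\in\Theta$ fixes the point $[P]\Theta$, then $\theta\in\C$.
\item If $[P]^{-1}\in\Theta[P]\Theta$, then there is an element $s\in[P]\Theta$ with $s^2=1$. If $[P]^2\in\C$, it can be chosen in $[P]\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), choose genus zero diagrams $E,E'$ with $[E]=[P]^{-1}\theta[P]$ and $[E']=\theta^{-1}$. Take a standard slicing of $PE\overline PE'$. All $j_i$ are injective by Lemma \ref{lemma_bigon}. Project by the subgroup $H$ generated by the loop at $\infty$
\[
j_1(\nu^-)=j_4(\nu^\pm)=j_3(\nu^+).
\]
Then $E'^H=E'$. Since $K_2\le\gen{j_1(\nu^+)}$, Lemma \ref{lemma_surface}(1) gives $K_2\cap H=1$, so $E^H=E^0$. The diagram $P^H$ retains the crossings with $\lambda_c\in\gen{\nu^-}$ in $\pi_1F(P)$. The diagram $\overline P{}^H$ retains those with $\lambda_c\in\gen{\nu^+}$ in $\pi_1F(\overline P)$. So $\overline P{}^H$ is the mirror of $P^H$. Therefore
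\[
\theta=[P^H][E^0][P^H]^{-1}=[E^0]\in\C .
\]

For (2), choose $\theta_1\in\Theta$ with $[P]\theta_1[P]\in\Theta$, taking $\theta_1=1$ if $[P]^2\in\C$. The element $t=[P]\theta_1$ exchanges the points $\Theta$ and $[P]\Theta$. By (1), $t^2=c$ for some $c\in\C$. Take a standard slicing of $PEPE'$, where $E,E'$ have genus zero and represent $\theta_1$ and $\theta_1c^{-1}$. By Lemma \ref{lemma_bigon}, projecting by the trivial subgroup gives $c=b^2$, where $b=[P^0]\rho(\theta_1)\in\C$. Set $s=tb^{-1}$.
\end{proof}

\subsection{Rectangles}\label{sec_rect}
The next theorem shows that every rectangle is a commutation relation between AC tangles. This is where the transport rule (\ref{eqn_transport}) is used. Indices are taken modulo $4$.

\begin{theorem}\label{thm_rect}
Let $P_1,\dots,P_4$ be minimal diagrams of positive genus, and let $E_1,\dots,E_4$ have genus zero. Suppose that $P_1E_1P_2E_2P_3E_3P_4E_4$ is slice and that
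\[
\ell([P_iE_iP_{i+1}])=g(P_i)+g(P_{i+1})\quad\text{for all } i .
\]
Then the following hold.
\begin{enumerate}
\item Every $P_i$ is one-faced. After a cyclic shift if necessary, $\alpha(P_1)$, $\alpha(P_3)$, $\beta(P_2)$ and $\beta(P_4)$ are trivial. In particular, every $P_i$ is AC.
\item The classes $[E_i]$, $[P_1][P_3]$ and $[P_2][P_4]$ lie in $\C$.
\item The classes $[P_1]$ and $[P_2]$ commute.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a standard slicing of the eight blocks. In this proof, $K_i$ and $j_i$ refer to $P_i$, and $A_i$ is the image of $j_i$. Put $n_i=j_i(\nu^+)=j_{i+1}(\nu^-)$. This is the core of the annulus $F(E_i)$. The hypotheses are invariant under cyclic shifts, which we use freely.
\smallskip

\noindent\underline{Opposite sides:} Group the word into the three blocks $P_1$, $E_1P_2E_2$ and $P_3E_3P_4E_4$. Each has the least genus in its class. By (\ref{eqn_gromov}), the projection of $E_1P_2E_2$ by $K_1$ represents an element of $\Theta$. The grouping $P_1$, $E_1P_2E_2P_3$, $E_3P_4E_4$ shows the same for $E_3P_4E_4$. The same holds with $K_3$ in place of $K_1$. By Lemma \ref{lemma_match}, $K_1=K_3$ and $g(P_1)=g(P_3)$. Likewise $K_2=K_4$ and $g(P_2)=g(P_4)$.
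\smallskip

\noindent\underline{The group $G_0$:} We have $A_3=\gen{K_1,n_2}$ and $A_4=\gen{K_2,n_3}$. Hence $A_1$ and $A_2$ generate $G_0$. The fundamental group of $F(P_1)\cup F(E_1)\cup F(P_2)$ is free of rank $2g(P_1)+2g(P_2)+1$, which is the genus of $\Sigma$. By Lemma \ref{lemma_free}, it maps isomorphically to $G_0$. So all $j_i$ are injective, each $n_i$ has infinite order, and
\[
G_0=A_1*_{\gen{n_1}}A_2 .
\]
If $P_3$ were two-faced, then $n_2\in K_3=K_1$. This would give $n_2\in A_1\cap A_2=\gen{n_1}$, contrary to Lemma \ref{lemma_surface}(1). Hence every $P_i$ is one-faced, and Lemma \ref{lemma_surface}(3) gives
\begin{equation}\label{eqn_free_product}
G_0=K_1*K_2*\gen{n_i}\quad\text{for each } i .
\end{equation}

\noindent\underline{Proof of (1):} Let $\alpha_i,\beta_i\in K_i$ be the images of $\alpha(P_i),\beta(P_i)$. By (\ref{eqn_transport}), $n_i=\alpha_i^{-1}n_{i-1}\beta_i$. Going once around the word, we obtain
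\[
n_0=(\alpha_1\alpha_2\alpha_3\alpha_4)^{-1}\,n_0\,(\beta_1\beta_2\beta_3\beta_4).
\]
By (\ref{eqn_free_product}), both bracketed products are trivial in $K_1*K_2$. Mapping to the two factors gives $\alpha_3=\alpha_1^{-1}$ and $\alpha_4=\alpha_2^{-1}$. Then $\alpha_1$ and $\alpha_2$ commute, so one of them is trivial. The same holds for the $\beta_i$. Since $\alpha_i\ne\beta_i$, either $\alpha_1=\beta_2=1$ or $\beta_1=\alpha_2=1$. This proves (1).
\smallskip

\noindent\underline{Proof of (2):} Project by $H=\gen{n_0}$. Then $E_4^H=E_4$, and $K_i\cap H=1$ for every $i$. By (1), each of $n_1,n_2,n_3$ has the form $an_0b$, where $a,b\in K_1*K_2$ are not both trivial. By (\ref{eqn_free_product}), no non-zero power of such an element lies in $H$. So Lemma \ref{lemma_projection}(2) shows that the other seven blocks project to classical diagrams. Hence $[E_4]\in\C$, and by symmetry every $[E_i]\in\C$.

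Next project by $H=K_1=K_3$. By (\ref{eqn_free_product}), $H$ meets $K_2=K_4$ and each $\gen{n_i}$ trivially. Hence $[P_1][P_3]\in\C$. Likewise $[P_2][P_4]\in\C$.
\smallskip

\noindent\underline{Proof of (3):} By (2), there is a classical diagram $C$ such that $P_1P_2\overline P_1\overline P_2C$ is slice. With trivial diagrams inserted between the other letters, this word also satisfies the hypotheses of the theorem. Its maps $j_i$ are therefore injective. Projecting by the trivial subgroup gives
\[
[P_1^0][P_2^0][P_1^0]^{-1}[P_2^0]^{-1}[C]=1 .
\]
Since $\C$ is abelian, $[C]=1$.
\end{proof}

\section{Proof of Theorem \ref{thm_A}}\label{sec_proof}

Section \ref{sec_presentation} reads off a presentation of $\VC$ from its action on $X$. The AC subgroup is identified in Section \ref{sec_AC}, and the proof is completed in Section \ref{sec_rank}.

\subsection{A presentation of $\VC$}\label{sec_presentation}
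Call $x\in\VC$ \emph{prime} if $\Theta$ and $x\Theta$ span an edge. This property depends only on $\Theta x\Theta$, and it passes to $x^{-1}$. Choose one minimal diagram in each prime double coset, and let $\mathcal S$ be the set of these diagrams. For $P\in\mathcal S$, let $P^\dagger\in\mathcal S$ belong to the inverse double coset. We make the choices so that $P^\dagger=\overline P$ whenever the two double cosets differ.

If $P^\dagger\ne P$, put $s_P=[P]$. If $P^\dagger=P$, let $s_P$ be given by Theorem \ref{thm_edge}(2), chosen in $[P]\C$ when $[P]^2\in\C$. In both cases $s_P\Theta=[P]\Theta$ and $s_{P^\dagger}=s_P^{-1}$.

Let $\Lambda$ be the graph whose vertices are the sets $\{P,P^\dagger\}$. The vertices of $P_1$ and $P_2$ are joined whenever there is a word as in Theorem \ref{thm_rect} with all $P_i\in\mathcal S$. For such a word, part (2) of that theorem shows that $P_3=P_1^\dagger$, $P_4=P_2^\dagger$ and $s_{P_i}\in[P_i]\C$. By part (3), $s_{P_1}$ and $s_{P_2}$ commute. By part (1), every edge joins a vertex with $\alpha=1$ to a vertex with $\beta=1$. No vertex has both properties, so $\Lambda$ is bipartite.

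Let $\Gamma$ be the graph product over $\Lambda$ with generators $s_P=s_{P^\dagger}^{-1}$. The vertex group is $\Z$ if $P^\dagger\ne P$, and $\Z/2$ otherwise.

\begin{theorem}\label{thm_presentation}
The natural homomorphism $f:\Pi=\C\times(\Theta_0*\Gamma)\to\VC$ is an isomorphism.
\end{theorem}

\begin{proof}
Regard $\Theta=\C\times\Theta_0$ as a subgroup of $\Pi$. Let $\widetilde X$ be the graph with vertex set $\Pi/\Theta$ and edges $\{x\Theta,xs_P\Theta\}$. It is connected, and $f$ induces an equivariant map $\widetilde X\to X$.

In both graphs, the neighbors of $\Theta$ are the points $\theta s_P\Theta$ with $\theta\in\Theta$ and $P\in\mathcal S$. Suppose that $\theta s_P\Theta=\theta's_{P'}\Theta$ in $X$. Then $P=P'$, and $\theta^{-1}\theta'\in\C$ by Theorem \ref{thm_edge}(1). So the two points also agree in $\widetilde X$. Hence $\widetilde X\to X$ is a covering of graphs.

Consider a lift of a rectangle $v_0,v_1,v_2,v_3$. After translating by an element of $\Pi$, we may assume that the lift starts at $\Theta$ and that $v_1=[P_1]\Theta$ with $P_1\in\mathcal S$. Reading around the rectangle gives $P_i\in\mathcal S$ and genus zero diagrams $E_i$ with $v_i=[P_1E_1\cdots P_i]\Theta$, and these satisfy the hypotheses of Theorem \ref{thm_rect}. By that theorem, the vertices are
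\[
\Theta,\qquad s_{P_1}\Theta,\qquad s_{P_1}s_{P_2}\Theta,\qquad s_{P_2}\Theta .
\]
Since $s_{P_1}$ and $s_{P_2}$ commute in $\Gamma$, the lift is closed.

By Lemma \ref{lemma_sc}, the covering is a bijection. As $f$ is the identity on $\Theta$, it is an isomorphism.
\end{proof}

Call a vertex $\{P,P^\dagger\}$ \emph{AC} if $P$ is an AC diagram. By Theorem \ref{thm_rect}(1), all other vertices are isolated. Hence $\Gamma=\A_0*\Phi$, where $\A_0$ is the graph product over the AC vertices and $\Phi$ is the free product of the remaining vertex groups.

\subsection{The almost classical subgroup}\label{sec_AC}

\begin{theorem}\label{thm_AC}
$\A=\C\times\A_0$.
\end{theorem}

\begin{proof}
Let $D$ be an AC diagram and put $x=[D]$. A geodesic edge path from $\Theta$ to $x\Theta$ gives a diagram $E_0P_1E_1\cdots P_kE_k$ for $x$ of genus $\ell(x)$, where $P_i\in\mathcal S$ and $g(E_i)=0$. Call its blocks $B_1,\dots,B_m$ and put $B_0=\overline D$. Take a standard slicing of $B_0B_1\cdots B_m$. By Theorem \ref{thm_cancel},
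\[
\ell(x)\le\sum_{j\ge1}e_{j0}=\sum_{j\ge1}e_{0j}\le\sum_{j\ge1}\sum_{i\ne j}e_{ij}\le\sum_{j\ge1}g(B_j)=\ell(x).
\]
Hence $e_{ij}=0$ for all distinct $i,j\ge1$. Projecting by $K_j$ now gives
\[
[B_j]\in\Theta p_{0j}^{-1}\Theta=\Theta[B_j^{K_0}]\Theta .
\]
By minimality, $P_i^{K_0}=P_i$ for every $i$.

By Lemma \ref{lemma_genus}(3), every $B_j^{K_0}$ is AC. So each $P_i$ is AC, and each $E_i^{K_0}$ is classical by Lemmas \ref{lemma_projection}(1) and \ref{lemma_AC_planar}. Projecting by $K_0$, we conclude that
\begin{equation}\label{eqn_AC}
x\in\C\,[P_1]\cdots[P_k],\qquad\text{with every $P_i$ an AC diagram.}
\end{equation}

Now suppose that $P\in\mathcal S$ is AC and $P^\dagger=P$. Applying (\ref{eqn_AC}) to $x=[P]^{-1}$, for which $k=1$ and $P_1=P$, gives $[P]^2\in\C$. Thus $s_P\in[P]\C$ for every AC vertex, so that $\C\times\A_0\le\A$. The reverse inclusion follows from (\ref{eqn_AC}).
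\end{proof}

\subsection{The rank of $\Phi$}\label{sec_rank}
We use Turaev's polynomial $u\in\Z[t]$ of the closed curve underlying $\widehat D$ \cite{turaev_strings}. It is a sum of terms $\pm t^{|\ind(c)|}$, taken over the crossings of non-zero index. Turaev proves that it is a homotopy invariant and that it vanishes if the curve is null-homotopic in some oriented $3$-manifold bounded by the surface. He also shows that it takes the value $pt-t^p$ on a suitable curve, for every $p\ge2$. The polynomial is additive under concatenation. Hence $u:\VC\to\Z[t]$ is a homomorphism whose image has infinite rank.

\begin{proof}[Proof of Theorem \ref{thm_A}]
By Corollary \ref{cor_theta} and Theorems \ref{thm_presentation} and \ref{thm_AC}, it remains only to count the factors of $\Phi$. There are at most countably many, since there are countably many diagrams.

By its definition, $u$ vanishes on $\A$. If $g(E)=0$, then $\widehat E$ lies on a torus and meets a loop at $\infty$ exactly once. It is therefore homotopic to a simple curve, so $u$ also vanishes on $\Theta$. Finally, $u$ vanishes on elements of order $2$. Its image is thus generated by the images of the infinite cyclic factors of $\Phi$, and there must be infinitely many of these.
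\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_B}]
The group $\Theta_0*\A_0*\Phi$ is a non-trivial free product, so its center is trivial. This gives (1). For (2), kill $\C$, $\Theta_0$, $\A_0$ and the finite factors of $\Phi$. For (3), recall that an element of finite order in a free product is conjugate into a factor. In a graph product, it is conjugate into the product of the vertex groups of a complete subgraph \cite{green}. In $\Gamma$, such an element has order at most $2$.
\end{proof}

\section{Examples $\&$ Questions}\label{sec_examples}

\subsection{An explicit free subgroup}
Theorem \ref{thm_A} allows abelian invariants to certify non-abelian free subgroups.

\begin{example}
Cut the standard diagram of the virtual trefoil at its only virtual crossing. This gives a knotoid in $S^2$, whose class $v$ lies in $\Theta$. The odd writhe is additive, is a concordance invariant \cite{BCG}, vanishes on $\C$, and equals $\pm2$ on $v$. Let $y\in\VC$ be any class with $u(y)\ne0$. We claim that $v$ and $y$ freely generate a free group.

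Let $H$ be the image of $\gen{v,y}$ in $\Theta_0*\Gamma$. It meets $\Theta_0$ non-trivially and is not contained in $\Theta_0$. By the theorems of Kurosh and Grushko, $H$ is a free product of two non-trivial cyclic groups. The odd writhe and $u$ show that its abelianization has rank two. So $H$ is free of rank two, and the images of $v$ and $y$ form a basis.
\end{example}

\subsection{What remains of the structure problem?}\label{sec_questions}
Three questions are left open by Theorem \ref{thm_A}. First, what is the knotoid group $\Theta_0$? The example shows that it is infinite. Second, does $\Lambda$ have any edges? By Theorem \ref{thm_rect}, an edge requires two commuting tangles, each homotopic to a boundary arc of its surface. If there are no edges, then $\A/\C$ is a free product of cyclic groups. Third, does $\Gamma$ have a vertex group of order $2$? If the last two questions both have negative answers, then $\A\cong\C\times F'$ and $\VC\cong\C\times(\Theta_0*F)$ for free groups $F'$ and $F$.

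\end{document}
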